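# Stable hexagons from parameter alternation in a nonlinear optical system with no patterning on average

Claude

*Autonomous unpublished manuscript*

Abstract:

We prove that the liquid crystal light valve equation has stable hexagons when its input light is switched between two intensities. This happens in a regime where either intensity, their mean, and the time-averaged dynamics each drive every initial state to a homogeneous one. Fast and slow switching also erase every pattern, so the effect is confined to a bounded window of frequencies. We obtain the edges of the instability and the hexagon amplitude explicitly, and show that rolls and hexagons of the opposite sign are unstable. A concavity inequality shows that the instability cannot occur unless some intermediate constant intensity has an unstable homogeneous state.

---

Global switching between two dynamics can produce a pattern that neither produces alone. Buceta, Lindenberg and Parrondo [1] showed this for a single Swift-Hohenberg field, with two dynamics chosen so that their average forms patterns. Averaging also underlies the instability of rapidly switched networks [2]. Other mechanisms use several fields, as in switched reaction-diffusion systems [3] and resonantly modulated lasers [4]. Rigorous linear instability criteria for time-periodic reaction-diffusion systems have been given recently [5].

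Sharpe, Ramazza, Sungar and Saunders [6] observed hexagons in a liquid crystal light valve (LCLV) switched at intermediate frequencies. In their system the mean intensity already gave irregular patterns, and the high intensity was not monostable. Their explanation rested on numerically integrated amplitude equations and a qualitative selection argument.

In this Letter we prove a stronger form of the effect for the same equation and the same measured response. Both alternated states are globally attracting, so is the averaged state, and the hexagons are nonlinearly stable. We know of no earlier proof of this combination for a single field. The result holds on a periodic cell, in an asymptotic regime of the polarizer, bias and intensity settings that differs from the one used in [6].

Let $u=\phi-\phi_0$ be the light-induced phase. With time in units of the relaxation time, the model of [6,7] is

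$$u_t=\mathcal Lu+f\left(I(t)\,|P(Be^{-i(\phi_0+u)}+C)|^2\right),\qquad \mathcal L=\delta\nabla^2-1. \tag{1}$$

Here $\delta>0$ and $f(x)=a\tanh bx$, with $a=10.5$ and $b=2.5$. The constants $B,C$ are set by the polarizers, and $P$ describes propagation and Fourier filtering.

Take unit vectors with $k_1+k_2+k_3=0$, and put

$$x_j=k_j\cdot x,\qquad \psi=\cos x_1+\cos x_2+\cos x_3 .$$

We pose (1) on any periodic cell $\Omega$ on which $\psi$ is periodic. The filter transmits the mean unchanged and multiplies the ring $|q|=1$ by the diffraction phase $e^{i\theta}$:

$$Pw=\langle w\rangle+e^{i\theta}\Pi w .$$

Brackets denote the cell average and $\Pi$ is the projection on the ring. On the primitive cell this filter is an ordinary pinhole. On larger cells the ring can also contain competing orientations. We assume $S=-\sin\theta>0$, write $\gamma=1+\delta$, and use the supremum norm on $C(\Omega)$.

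The polarizers are slightly unbalanced, $C=(1+\varepsilon)B>0$. The bias places the dark fringe, defined by $\phi_0+u_f\equiv\pi \pmod{2\pi}$, at a phase $u_f\in(a/2,6]$. The light is switched with unit mark-space ratio:

$$I(t)=I_+\chi(t),\qquad I_+=\frac{\beta}{bB^2\varepsilon^2},$$

where $\chi$ equals 1 on the first half of each period $T$ and 0 on the second. With $D(x)=1-\tanh x\le 2e^{-2x}$, equation (1) becomes

$$u_t=\mathcal Lu+a\chi\,[1-D(\beta|E|^2)],\qquad E=1+\frac{1-Pe^{-i(u-u_f)}}{\varepsilon}. \tag{2}$$

The feedback is bounded and globally Lipschitz, so solutions exist for all time.

A fully saturated valve ($D=0$) would follow the periodic solution $\bar u$ of $\dot{\bar u}=-\bar u+a\chi$. This rises from $a/(1+e^{T/2})$ to $a/(1+e^{-T/2})$. It crosses the fringe upward, at a time $t_0\in(0,T/2)$, exactly when $T$ exceeds

$$T_c=2\ln\frac{u_f}{a-u_f}.$$

We also define $\lambda=a/(a-u_f)\le 7/3$ and

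$$T_*=\frac{2a\beta S}{\gamma}\int_{-\infty}^{\infty}\frac{\operatorname{sech}^2[\beta(1+m^2)]}{a\tanh[\beta(1+m^2)]-u_f}\,dm. \tag{3}$$

Finally, $p(h)$ denotes the probability density of the values of $\psi$, and $p_0=p(0)$.

**Theorem.** *Given $\delta$, $\theta$ and $\Omega$, there are $\beta_0,c_0>0$ such that $0<T_*<T_1:=c_0/\beta$ for every $\beta\ge\beta_0$. Fix such a $\beta$, and take $u_f$ close enough to $a/2$ that $T_c<T_*$. For every $\eta>0$ the following hold for all sufficiently small $\varepsilon$.*

*(a) At constant intensity $I=0$, and at every constant $I\ge I_+/2$, all solutions converge to a single homogeneous state. The same holds for the averaged equation, in which $\chi$ is replaced by $1/2$ in (2).*

*(b) There is a finite $T_2$ such that, for $T\le T_c-\eta$ and for $T\ge T_2$, all solutions converge to a single homogeneous periodic solution.*

*(c) For $T_c+\eta\le T\le T_1$ there is exactly one homogeneous $T$-periodic solution. It is unstable to ring modes if $T\le T_*-\eta$, and stable if $T\ge T_*+\eta$.*

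*(d) For $T_c+\eta\le T\le T_1$ there is a $T$-periodic solution with the full symmetry of $\psi$. Up to translation, it is exponentially stable against all small perturbations in $C(\Omega)$. At switch-on its ring component is $\varepsilon[e^{\gamma t_0}A\psi+o(1)]$ as $\varepsilon\to0$, where $A>0$ and*

$$A^3=\frac{\kappa}{\gamma T}\,[1+O(1/A)],\qquad \kappa=\frac{2\pi\ln2\;\lambda p_0}{3\beta S^2}. \tag{4}$$

*(e) In the same range there are also a roll solution and a hexagon of the opposite sign. Both are unstable.*

The choice of $u_f$ is possible because $T_c\to0$ as $u_f\downarrow a/2$, while $T_*$ has a positive limit. Stable hexagons thus exist across the instability window, and they persist beyond it, where they coexist with the stable homogeneous oscillation.

We begin with the homogeneous regimes (a) and (b). Let $\rho(\beta)$ be the maximum of $\langle D(\beta y^2)\rangle$ over real combinations $y$ of the transmitted modes with $\langle y^2\rangle=1$. These $y$ form a compact set, and each vanishes only on a null set. By Dini's theorem, $\rho(\beta)$ decreases to zero as $\beta\to\infty$. We take $\beta_0\ge1$ with $\rho(\beta_0/2)\le1/5$.

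The function $\operatorname{Re}E$ is a combination of transmitted modes. Its mean is $1+\nu/\varepsilon$, where $\nu=\langle1-\cos(u-u_f)\rangle\ge0$. Therefore

$$\langle D(\beta|E|^2)\rangle\le\rho\left(\beta(1+\nu/\varepsilon)^2\right). \tag{5}$$

This gives a convergence criterion. Let $\bar u$ be the saturated solution for the protocol in question. Suppose that $\bar u-u_f$ stays a fixed distance from $2\pi\mathbb Z$, and that eventually $\nu\ge c>0$ for every solution, with $c$ independent of $\varepsilon$.

The norm of $e^{t\mathcal L}$ from $L^2$ to $C(\Omega)$ is $O(e^{-t}(1+t^{-1/2}))$, and $\langle D^2\rangle\le\langle D\rangle$. Duhamel's formula and (5) then bound $\|u-\bar u\|$ by an exponentially decaying transient plus $O(\rho(\beta c^2/\varepsilon^2)^{1/2})$. For small $\varepsilon$, every solution therefore enters and remains in a fixed thin tube around $\bar u$.

In this tube $|E|\ge c'/\varepsilon$. The feedback has Lipschitz constant $O(\beta\varepsilon^{-2}e^{-c''\beta/\varepsilon^2})<1/2$, so any two solutions approach each other at least as fast as $e^{-t/2}$. A homogeneous steady or periodic solution exists because the interval $[0,a]$ is invariant for the homogeneous equation. It must attract all solutions.

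We now check the criterion. The feedback lies in $[0,a]$, so the set $-0.1\le u\le a+0.1$ is invariant and absorbing. After unit time in this set, $\nabla u$ is bounded independently of $\varepsilon$ and $I$.

The case $I=0$ is immediate. At constant $I\ge I_+/2$, equation (2) holds with $\chi=1$ and with $\beta$ replaced by some $\beta'\ge\beta/2$. Then (5) gives

$$\frac{d\langle u\rangle}{dt}\ge 8.4-\langle u\rangle,$$

so $\langle u\rangle\ge8$ after four more time units. The functions obeying all these bounds lie in a compact set independent of $\varepsilon$. On that set $\nu$ cannot vanish, since $\nu=0$ forces $u\equiv u_f+2\pi j$, whereas $u_f<8$ and $u_f+2\pi>a+0.1$. Hence $\nu\ge c$, and the criterion applies with $\bar u=a$.

For $T\le T_c-\eta$ we have $\max\bar u\le u_f-\eta'$ for some $\eta'>0$. By comparison with $\bar u$, every solution eventually obeys $-6.1\le u-u_f\le-\eta'/2$. Again $\nu\ge c$ and the criterion applies. The same argument covers the averaged equation, where $\bar u=a/2<u_f$.

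For slow switching, note that under constant illumination all solutions in the absorbing set reach the tube within a common time $t_1$. Let $\Lambda$ be the global Lipschitz constant of the feedback. For $T>2t_1$ the period map has Lipschitz constant at most

$$\exp[\Lambda t_1-(T/2-t_1)/2-T/2]$$

on that set. This is less than 1 for large $T$. The unique fixed point is homogeneous because constants are invariant. This proves (a) and (b).

To analyze the intermediate periods we reduce the period map to a finite-dimensional one. Let $T$ range over a compact subset of $(T_c,\infty)$, and put $u=\bar u+\varepsilon w$ and $\sigma=(\bar u-u_f)/\varepsilon$. Then

$$w_t=\mathcal Lw-\frac{a\chi}{\varepsilon}D(\beta|E|^2),\qquad 
E=1+\frac{1-e^{-i\varepsilon\sigma}}{\varepsilon}+e^{-i\varepsilon\sigma}\,\frac{1-Pe^{-i\varepsilon w}}{\varepsilon}. \tag{6}$$

Let $F_\varepsilon$ be the period map of (6). We claim that, uniformly on bounded sets and together with its first derivative,

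$$F_\varepsilon(w)\to F_0(w)=e^{(T-t_0)\mathcal L}\,\mathcal K\left(e^{t_0\mathcal L}w\right). \tag{7}$$

Here $\mathcal K$ is the map from $\sigma=-\infty$ to $\sigma=+\infty$ for the crossing equation

$$\frac{dw}{d\sigma}=-\lambda D\left(\beta|1+i\sigma+iPw|^2\right). \tag{8}$$

To see that $\mathcal K$ is well defined, set $m=\sigma+\langle w\rangle$ and $z=\Pi w$. The field in (8) is $1+Sz+i(m+z\cos\theta)$. Its real part has mean 1, so $\langle D\rangle\le1/5$ and $dm/d\sigma=1-\lambda\langle D\rangle>1/2$. Its squared modulus is

$$\xi^2+(z+\ell)^2,\qquad \xi=Sm-\cos\theta,\qquad \ell=\frac{1+\xi\cos\theta}{S}.$$

We may therefore use $\xi$ as the independent variable. With $d(\xi,r)=D(\beta(\xi^2+r^2))$ evaluated at $r=z+\ell$, the ring component obeys the closed equation

$$\frac{dz}{d\xi}=-\frac{\lambda}{S}\,\frac{\Pi d}{1-\lambda\langle d\rangle}. \tag{9}$$

Since $d\le2e^{-2\beta\xi^2}$, the increment $\mathcal K(w)-w$ is bounded. It depends smoothly on the incoming $z$ and on nothing else.

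To prove (7), observe that $\varepsilon\sigma\in[-6,5.25]$, so $|1-e^{-i\varepsilon\sigma}|\ge c\varepsilon|\sigma|$. While $w$ stays in a bounded set, (6) gives

$$c|\sigma|-O(1)\le|E|\le|\sigma|+O(1).$$

Because $P$ has finite rank, the forcing in (6) and its derivative in $w$ are then $O(\varepsilon^{-1}e^{-c'\sigma^2})$ in $C^2(\Omega)$. In the lit half-period $dt=\varepsilon\,d\sigma/(a-\bar u)$, so the time integral of this bound is uniformly finite. The contribution of $|\sigma|>\sigma_0$ tends to zero as $\sigma_0\to\infty$, uniformly in $\varepsilon$.

The interval $|\sigma|\le\sigma_0$ lasts a time $O(\varepsilon)$. During it $w$ and its first variation are bounded in $C^2$, since $t_0>0$. Thus $\mathcal L$ contributes $O(\varepsilon)$, while $E=1+i\sigma+iPw+O(\varepsilon)$ and $a/(a-\bar u)=\lambda+O(\varepsilon)$. Apply Gronwall's inequality to the equation and to its linearization, then let $\varepsilon\to0$ and afterwards $\sigma_0\to\infty$. This gives (7). The assumed bound on $w$ holds by continuation, because the limiting solution is bounded.

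It follows that $F_0(w)$ equals $e^{T\mathcal L}w$ plus a function of $\Pi w$ alone. Consider the *ring map*, which consists of the flow of (9) followed by multiplication by $e^{-\gamma T}$. Each of its fixed points lifts to exactly one fixed point of $F_0$. The spectrum there consists of the multipliers of the ring map and a part of modulus at most $e^{-T}$.

We first apply this to the homogeneous state. At $z=0$ the derivative of the squared field with respect to $z$ is $2(S+m\cos\theta)$. Linearizing (8) and dropping the term odd in $m$, we find that every ring mode is amplified in the crossing by

$$\exp\left\{2\lambda\beta S\int\frac{\operatorname{sech}^2[\beta(1+m^2)]}{1-\lambda D(\beta(1+m^2))}\,dm\right\}=e^{\gamma T_*}.$$

Its limiting multiplier is therefore $e^{\gamma(T_*-T)}$.

For uniqueness, any homogeneous periodic solution lies in $[0,a]$ and has $|E|\ge\max(1,c|u-u_f|/\varepsilon)$. While lit, it satisfies $\dot u\ge8.4-u\ge2$ on $|u-u_f|\le0.4$. So it crosses this interval at most once per lit half-period, and $\int_0^T\chi D\,dt=O(\varepsilon)$. Its $w$ is thus bounded independently of $\varepsilon$. On bounded sets of constants $F_\varepsilon'\to e^{-T}<1$, so there is only one such solution. Together with (7) and the principle of linearized stability and instability [8], this proves (c).

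We turn to the patterned states. For a smooth function $g$, let $[g](h)$ be the weighted density defined by

$$\langle g\,G(\psi)\rangle=\int[g](h)\,G(h)\,dh\quad\text{for all }G,$$

so that $[1]=p$. The critical values of $\psi$ are $3$, $-1$ and $-3/2$, so $[g]$ is smooth on $|h|\le1/2$.

By symmetry, (9) preserves the line $z=A\psi$. Since $\langle\psi^2\rangle=3/2$,

$$\frac{dA}{d\xi}=-\frac{2\lambda}{3S}\,\frac{\langle\psi d\rangle}{1-\lambda\langle d\rangle}. \tag{10}$$

Define

$$n(\xi)=\int d(\xi,r)\,dr,\qquad K=\int n\,d\xi=\frac{\pi\ln2}{\beta},\qquad \omega=\beta^{-1/2}e^{-\beta\xi^2}.$$

Then $\int\omega\,d\xi=O(K)$, and $\int\ell n\,d\xi=K/S$ because $n$ is even. The following estimates for large $A$ are uniform in $\beta\ge\beta_0$ and in $u_f$.

Where $|\psi|\ge1/4$ we have $\xi^2+r^2\ge cA^2$, so $d$ and $\partial_rd$ are $O(\omega A^{-4})$ there. We may therefore cut off $[g]$ smoothly outside $|h|\le1/4$ in the identity

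$$\langle g\,d\rangle=\frac1A\int[g]\left(\frac{r-\ell}{A}\right)d(\xi,r)\,dr.$$

Expand about $h=0$, using that $d$ is even in $r$. For the third formula below, first integrate by parts in $r$. The result is

$$\begin{aligned}
\langle d\rangle&=O(\omega/A),\\
-\langle\psi d\rangle&=A^{-2}\{p_0\,\ell n+O(\omega/A)\},\\
\langle g\,\partial_rd\rangle&=-A^{-2}\{[g]'(0)\,n+O(\omega/A)\}.
\end{aligned} \tag{11}$$

The first two may be differentiated in $A$, gaining a factor $1/A$, since $A$ enters the integral only through the prefactor and the argument of a smooth function.

By (10) and (11), $A$ varies by $O(K/A^2)$ during the crossing. Integrating (10) and its linearization gives the outgoing amplitude $\mathcal A(A)$:

$$\mathcal A=A+\frac{\kappa}{A^2}[1+O(1/A)],\qquad \ln\mathcal A'=-\frac{2\kappa}{A^3}[1+O(1/A)]. \tag{12}$$

Choose $A_0$ large, independently of $\beta$ and $u_f$. For $A\ge A_0$ we have $0<\mathcal A'<1<\mathcal A/A$, so $\mathcal A/A$ decreases strictly to 1. Also $\ln[\mathcal A(A_0)/A_0]\ge\gamma c_0/\beta$ for some $c_0>0$.

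The fixed point condition $\mathcal A(A)/A=e^{\gamma T}$ thus has exactly one root $A\ge A_0$ for every $0<T\le T_1$. It obeys (4), and its amplitude multiplier $e^{-\gamma T}\mathcal A'$ lies in $(0,1)$. From (3), $T_*=O(\beta^{1/2}e^{-2\beta})$, so $T_*<T_1$ once $\beta_0$ is large enough.

The selection of hexagons is decided by the other multipliers. As usual on the hexagonal lattice [9], the six modes $\pm k_j$ split into four inequivalent, absolutely irreducible representations of the symmetry group of $\psi$:

- the amplitude mode $\psi$;
- the phase mode $\Phi=\sum_j\sin x_j$;
- the plane spanned by $R_j=\cos x_j-\psi/3$;
- the plane of translations.

The operator $\zeta\mapsto\Pi(G(\psi)\zeta)$ acts as a scalar on each. On the second and third this scalar is $\langle Gg\rangle/\langle g\rangle$, with $g=\Phi^2$ and $g=R^2:=\sum_jR_j^2$ respectively.

On a larger cell the ring may contain other wave vectors. Multiplication by $G(\psi)$ couples two ring vectors only if their difference is a reciprocal vector of the hexagonal lattice, necessarily of length $1$, $\sqrt3$ or $2$. All such chords of the unit circle join two of the points $\pm k_j$. Every other ring mode is therefore an eigenvector, with the same formula and $g=1$.

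For $\zeta$ orthogonal to $\psi$ we have $\langle\zeta\,\partial_rd\rangle=0$, so the denominator of (9) has no first variation. By (11), the multiplier $M_g$ of each of these modes satisfies

$$\ln M_g=-\gamma T+\frac{\lambda K}{SA^2}\left\{\frac{[g]'(0)}{\langle g\rangle}+O(1/A)\right\}. \tag{13}$$

It remains to find three signs. Put $Z=\sum_je^{ix_j}=\psi+i\Phi$. From $\sum_j x_j=0$ and $k_j\cdot k_l=-1/2$ for $j\ne l$, one obtains

$$\nabla Z\cdot\nabla Z=3\bar Z-Z^2,\qquad |\nabla Z|^2=\tfrac12(9-|Z|^2).$$

These are the known identities of the deltoid diffusion model [10]. In real form they read

$$\begin{aligned}
4|\nabla\psi|^2&=9+6\psi-3\psi^2+\Phi^2,\\
4|\nabla\Phi|^2&=(3-\psi)^2-3\Phi^2,\\
2\nabla\psi\cdot\nabla\Phi&=-(3+2\psi)\Phi .
\end{aligned} \tag{14}$$

Integration by parts gives $[X\cdot\nabla\psi]'=[\nabla\cdot X]$ for any smooth vector field $X$. We also have $\nabla^2\psi=-\psi$ and $\nabla^2\Phi=-\Phi$. Write $\mu=[\Phi^2]$ and evaluate everything at $h=0$.

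The choice $X=\Phi\nabla\Phi$ gives

$$\mu'=-\tfrac23\,[\,|\nabla\Phi|^2]=\tfrac12(\mu-3p)<0. \tag{15}$$

The inequality is strict because $|\nabla\Phi|^2=9/4$ at the point $x_1=-x_2=2\pi/3$, $x_3=0$ of the curve $\psi=0$.

The choice $X=\nabla\psi$ gives $[\,|\nabla\psi|^2]'=0$, that is, $9p'+6p+\mu'=0$. Hence

$$p'=-\tfrac1{18}(9p+\mu)<0. \tag{16}$$

Finally, $\sum_j(\cos^2x_j+\sin^2x_j)=3$ can be written as $R^2=3-\frac13\psi^2-\frac13\Phi^2-\frac23|\nabla\psi|^2$. Therefore

$$[R^2]'=3p'-\tfrac13\mu'=-p-\tfrac13\mu<0. \tag{17}$$

With $A_0$ large enough, (13) and (15)–(17) put all these multipliers in $(0,1)$. The only remaining ones are the two translation multipliers, which equal 1 by symmetry.

The derivation of (11)–(13) also applies with $\psi$ replaced by $-\psi$ or by $\cos x_1$, and gives fixed points in both cases, after enlarging $A_0$ and reducing $c_0$ if necessary. For $-\psi$ the signs of (15)–(17) are reversed.

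For the roll $\cos x_1$ the density is $1/(\pi\sqrt{1-h^2})$. The perturbation $\zeta=\cos x_2+\cos x_3$ is an eigenvector, because $|k_2+jk_1|=1$ only for $j=0,1$. The average of $\zeta^2$ at fixed $x_1$ is $1+\cos x_1$, so $[\zeta^2]'(0)=1/\pi>0$. In both cases $\gamma T=O(K/A^3)$, and (13) yields a multiplier greater than 1.

We now return to $\varepsilon>0$. The functions with the symmetry of $\psi$ form an invariant subspace, as do the even functions of $x_1$. In the relevant subspace, 1 is not in the spectrum of the linearization of $F_0$ at its fixed point. By (7) and the contraction principle, each fixed point continues to a fixed point $w_\varepsilon$ of $F_\varepsilon$. The linearizations on all of $C(\Omega)$ converge in norm, uniformly for $T\in[T_c+\eta,T_1]$. The unstable multipliers persist, which proves (e).

For the hexagon $+\psi$, exactly two eigenvalues lie near 1, and the rest of the spectrum stays strictly inside the unit circle. These two equal 1, since the two spatial derivatives of $w_\varepsilon$ are independent eigenfunctions.

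Write a nearby state as a translate of $w_\varepsilon$ plus a remainder $\zeta$ in the corresponding stable spectral subspace. In an adapted norm, one period contracts $\zeta$ by a fixed factor and changes the translation by $O(\|\zeta\|^2)$. The state therefore converges exponentially to a translate of $w_\varepsilon$. This proves (d) and completes the proof of the theorem.

One may ask whether (a) could cover every constant intensity while the instability in (c) survives. It cannot. Consider (1) with any $B,C>0$, $B\ne C$, and any bounded periodic $I(t)\ge0$ that is not almost everywhere zero. Let $u(t)\in(0,a)$ be a homogeneous periodic solution. For a transmitted mode with wave number $q$ and diffraction phase $\theta$, define

$$\Gamma(u)=|Be^{-i\phi}+C|^2,\qquad k(u)=\frac{2B[B\sin\theta+C\sin(\theta-\phi)]}{\Gamma(u)},\qquad \phi=\phi_0+u,$$

and define $W$ by $W(f(x))=xf'(x)$. Since $f(I\Gamma)=u+\dot u$, the Floquet exponent of the mode is exactly

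$$s=-1-\delta q^2+\overline{W(u+\dot u)\,k(u)}, \tag{18}$$

where the bar now denotes a time average.

For the measured response, $W(ay)=a(1-y^2)\operatorname{artanh}y$, which is nonnegative and concave on $[0,1)$. With $k_+=\max(k,0)$,

$$W(u+\dot u)\,k\le W(u)\,k_++W'(u)\,k_+\,\dot u .$$

The last term is a total derivative and averages to zero. Related convexity arguments are used in periodic optimal control [11].

So $s>0$ implies $-1-\delta q^2+W(u)k(u)>0$ at some phase visited by the orbit. This is the growth rate of the steady state with that phase. The intensity that holds it lies between the extremes of $I(t)$, since otherwise $\dot u$ would have a fixed sign near that phase and the orbit could not be periodic. Some intermediate constant intensity must therefore have an unstable homogeneous state.

The mechanism behind the theorem can be summarized as follows. Neither alternated state, nor their average, lies near the dark fringe. A long enough period makes the phase sweep through it, and the valve briefly leaves saturation. The gain per crossing does not depend on the period, whereas the loss grows in proportion to it. This sets the two edges $T_c$ and $T_*$. At large amplitude the valve leaves saturation only along thin dark lines. To leading order, each crossing then increases the fraction of the cell where $z<-1/S$. The signs (15)–(17) say that the hexagon $+\psi$ is a local maximum of this fraction with respect to changes of shape.

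In conclusion, alternation can create stable hexagons in a single-field system even though both alternated dynamics and their average are globally free of patterns. In contrast to [1], the patterns disappear at high frequency. Compared with [6], the high state is monostable, the mean intensity does not pattern, and the stability and selection of the hexagons are proved.

The price is an asymptotic regime. The phase modulation is of order $\varepsilon$, the intensity is of order $\varepsilon^{-2}$, and $\beta_0$ depends on the cell. The theorem does not cover the settings of [6] ($\varepsilon=0$, $u_f=2\pi$ and a wider pinhole), the infinite plane, or the periods between $T_1$ and $T_2$. Nor does it exclude other attractors inside the window.
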